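\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\cv}{{\tt cv}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inter}{int}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\title{Short Proofs on the Fibers of the Cone-Volume Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumbach, Chen and Henk proved that any admissible set of at least four outer unit normals in the plane belongs to two different polygons with the same cone-volumes. We give a direct proof. After a suitable diagonal scaling, the edge-length matrix has an eigenvalue opposite to its largest one, and the sum and difference of two eigenvectors give the polygons. The same identity yields two real-analytic convex bodies with equal cone-volume measures. We also give short proofs of their two main theorems in arbitrary dimension: generic fibers are finite, with a smaller explicit bound, and they have odd cardinality when the normals are in general position.
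\end{abstract}

\maketitle

\section{Introduction}

The cone-volume measure of a convex body $K\subset\R^n$ with $0\in\inter K$ is $dV_K=\frac1n h_K\,dS_K$, where $h_K$ is the support function and $S_K$ the surface area measure. Recovering $K$ from $V_K$ is the logarithmic Minkowski problem of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ13}. This note concerns the number of solutions among polytopes with given normals.

We fix some notation, mostly that of \cite{BCH}. Let $n\ge2$. The set $\U(n,m)$ consists of the matrices $U=(u_1,\dots,u_m)$ whose columns are distinct unit vectors that positively span $\R^n$. Products, quotients and inequalities of vectors in $\R^m$ are understood coordinatewise. For $b\in\R^m_{>0}$ put
\[
P(b)=\{x\in\R^n:U^\top x\le b\},\qquad
a_i(b)=\vol_{n-1}\{x\in P(b):\langle u_i,x\rangle=b_i\}.
\]
The \emph{cone-volume map}, its positive values and its fibers are
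\[
f(b)=\tfrac1n\,b\,a(b),\qquad
C_\cv(U)=f(\R^m_{>0})\cap\R^m_{>0},\qquad
S(U,\gamma)=f^{-1}(\gamma).
\]
We say that $U$ is \emph{irreducible} if its columns do not all lie in the union of two complementary proper subspaces. It is in \emph{general position} if any $n$ columns are linearly independent.

The study of the planar fibers began with Stancu \cite{St02,St03}. Origin-symmetric polygons other than parallelograms are determined, among symmetric ones, by their cone-volumes \cite{BLYZ12}. Without symmetry, Chen, Li and Zhu \cite{CLZ} found examples of non-uniqueness in every dimension. Trapezoids were treated by Pollehn \cite{Po}, and all quadrilaterals by Liu, Lu, Sun and Xiong.

\begin{oldtheorem}[\cite{LLSX}]\label{thm:quad}
If $U\in\U(2,4)$ is irreducible and $\gamma\in C_\cv(U)$, then $|S(U,\gamma)|\le3$.
\end{oldtheorem}

Baumbach, Chen and Henk \cite{BCH} recently obtained three general theorems on the fibers. We reprove all three. Our main subject is the first of them, \cite[Theorem~1.3]{BCH}.

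\begin{theorem}\label{thm:main}
For every $U\in\U(2,m)$ with $m\ge4$ there is a $\gamma\in C_\cv(U)$ with $|S(U,\gamma)|\ge2$.
\end{theorem}

The proof in \cite{BCH} starts from the case analysis behind Theorem~\ref{thm:quad} and from Pollehn's result. It then inserts the remaining normals one at a time, using the inverse function theorem and avoiding the critical values of $f$ at each step.

Our proof needs only the Perron--Frobenius theorem and the intermediate value theorem. In the plane, $f(b)=\frac12b\,(Lb)$ for a symmetric matrix $L$, provided that $Lb>0$. Suppose that
\begin{equation}\label{eq:pair}
Lp=\rho\,p,\qquad Lq=-\rho\,q,\qquad\text{where } \rho,p\in\R^m_{>0},\ q\ne0.
\end{equation}
Then for small $t>0$ both $p+tq$ and $p-tq$ have the cone-volume vector $\frac12\rho\,(p^2-t^2q^2)$. We obtain \eqref{eq:pair} by looking at a single triangle, once with the origin inside and once with the origin at a vertex.

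The relations \eqref{eq:pair} say that $Df(p)q=0$. That a quadratic map takes equal values at $p\pm q$ exactly when $Df(p)q=0$ is the familiar device in the short proof of Wang's theorem on the Jacobian conjecture; see \cite{BCW}. Up to normalization, $L$ is the polygonal form of Hilbert's operator; see \cite{KM}, and \cite{HI} for polytopes. Non-uniqueness has been deduced before from second variation and spectral information, by Yagisita \cite{Ya}, Milman \cite{Mi}, and Novaga and Stancu \cite{NS}.

The continuous version of \eqref{eq:pair} gives \cite[Corollary~1.4]{BCH} with more regularity.

\begin{corollary}\label{cor:smooth}
There are two different planar convex bodies with real-analytic boundaries of positive curvature and with the same cone-volume measure.
\end{corollary}

Only the short deduction is ours here. Smooth examples are due to Yagisita \cite{Ya}. Novaga and Stancu \cite{NS} obtain arbitrarily many solutions for the cone-volume measure of a translated disc, and they analyse in detail the linear equation that we use.

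For the other two theorems, call $b\in\R^m_{>0}$ \emph{regular} if $f$ is $C^1$ near $b$ and $\det Df(b)\ne0$. Let $B(U)$ be the set of values of $f$ at points that are not regular. It is contained in the exceptional set of the same name in \cite{BCH}.

\begin{theorem}\label{thm:finite}
Let $U\in\U(n,m)$ and $N=\binom m{n+1}$. Then $B(U)$ has Lebesgue measure zero, and every $\gamma\in C_\cv(U)\setminus B(U)$ satisfies
\[
|S(U,\gamma)|\le n^m\sum_{i=0}^m\binom Ni\le n^m m^{(n+1)m}.
\]
\end{theorem}

This implies \cite[Theorem~1.5]{BCH}, whose bound is $(2mn)^mm^{2mn}$. Irreducibility is assumed there. It is not needed in the proof, although $C_\cv(U)$ has positive measure only for irreducible $U$ \cite[Proposition~2.7]{BH}. For this theorem we keep the plan of \cite{BCH} and only lighten the tools: semialgebraic geometry is dropped, and B\'ezout's theorem replaces the Thom--Milnor bound.

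\begin{theorem}\label{thm:parity}
Let $U\in\U(n,m)$ be in general position and $\gamma\in\R^m_{>0}\setminus B(U)$. Then
\[
\sum_{b\in S(U,\gamma)}\sgn\det Df(b)=(-1)^{m-n-1}.
\]
In particular, $|S(U,\gamma)|$ is odd.
\end{theorem}

This is \cite[Theorems~1.6 and~4.2]{BCH}. The proof given there reduces a functional to a slice, compares Hessians in two coordinate systems, and applies theorems of Zhu and of Castro and Lazer. We use instead one explicit homotopy to the classical Minkowski problem, together with the textbook facts on that problem listed in Section~\ref{sec:prelim}. The choice of origin in this homotopy is the one used by Zhu \cite{Zhu}. Degree arguments for Minkowski-type problems are well established, see for example \cite{CW}, and Monahan \cite{Mo} takes a topological approach to the discrete dual problem.

Section~\ref{sec:prelim} lists the classical results needed in dimension $n$. Section~\ref{sec:planar} is independent of it and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth}. Theorems~\ref{thm:finite} and~\ref{thm:parity} are proved in Section~\ref{sec:general}. No result of \cite{BCH} is used, and its remaining results are not treated here.

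\section{Preliminaries}\label{sec:prelim}

Let $v(b)=\vol P(b)$ and $E=\ker U\subset\R^m$. Then $\dim E=m-n$ and $E^\perp=U^\top\R^n$. Replacing $b$ by $b-U^\top x$ translates $P(b)$ by $-x$. We use the following facts on $\R^m_{>0}$, for which we refer to \cite{Sch}.
\begin{enumerate}
\item[(V1)] The map $a$ is continuous, $\nabla v=a$, $a(b)\in E$, and $\langle a(b),b\rangle=nv(b)$.
\item[(V2)] The function $\log v$ is concave (Brunn--Minkowski inequality).
\item[(V3)] If $a(b)=a(b')>0$, then $b-b'\in E^\perp$ (Minkowski's uniqueness theorem).
\end{enumerate}

The next lemma is also classical. We include the proof because we need the count.

\begin{lemma}\label{lem:chambers}
There are at most $N=\binom m{n+1}$ hyperplanes that cut $\R^m_{>0}$ into open chambers, on each of which $v$ and $f$ are polynomial of degree at most $n$.
\end{lemma}

\begin{proof}
For each basis $(u_j)_{j\in J}$ let $x_J(b)$ be the solution of $\langle u_j,x\rangle=b_j$, $j\in J$. For $k\notin J$, the slack $b_k-\langle u_k,x_J(b)\rangle$ is a nonzero linear form in $b$. Its coefficients give the linear dependence among the vectors indexed by $J\cup\{k\}$, so its kernel depends only on this $(n+1)$-set. These kernels are the hyperplanes.

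On a chamber, every slack has a constant nonzero sign. The vertices of $P(b)$ are the points $x_J(b)$ with all slacks positive, and $x_J(b)$ lies exactly on the facets indexed by $J$. So the face lattice is constant. The simplices of the barycentric subdivision have vertices that are linear in $b$. Their determinants do not vanish and hence keep their signs. Thus $v$ is a polynomial of degree $n$, and $f=\frac1n b\,\nabla v$ by (V1).
\end{proof}

We also need three general results.
\begin{itemize}
\item Sard's theorem: the critical values of a $C^1$ map $\R^m\to\R^m$ form a null set.
\item B\'ezout's theorem: $m$ polynomial equations of degree at most $n$ in $m$ unknowns have at most $n^m$ solutions at which the Jacobian determinant is nonzero \cite[Section~11.5]{BCR}.
\item Brouwer degree \cite[Chapter~1]{De}: let $\Omega\subset\R^m$ be open and bounded, and let $G_s\colon\overline\Omega\to\R^m$, $0\le s\le1$, be a continuous homotopy with no zeros on $\partial\Omega$. If $G_0$ and $G_1$ are $C^1$ with invertible derivative near each of their zeros, then the sum of $\sgn\det DG_s$ over the zeros of $G_s$ is the same for $s=0$ and $s=1$.
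\end{itemize}

\section{Planar case}\label{sec:planar}

Let $U\in\U(2,m)$ be ordered counterclockwise, with indices modulo $m$. Let $\theta_i\in(0,\pi)$ be the angle from $u_i$ to $u_{i+1}$. Define a symmetric matrix $L$ by
\[
(Lb)_i=b_{i-1}\csc\theta_{i-1}-b_i(\cot\theta_{i-1}+\cot\theta_i)+b_{i+1}\csc\theta_i .
\]
Let $z_i$ be the intersection of the lines $\langle u_i,x\rangle=b_i$ and $\langle u_{i+1},x\rangle=b_{i+1}$. Then $z_i-z_{i-1}=(Lb)_i\,\tau_i$, where $\tau_i$ is $u_i$ rotated by $\pi/2$. This has two consequences.
\begin{enumerate}
\item[(L1)] If $b>0$ and $Lb>0$, then $z_1,\dots,z_m$ are the consecutive vertices of a convex polygon, which is $P(b)$. Hence $f(b)=\frac12b\,(Lb)$.
\item[(L2)] Let $T$ be a convex polygon whose edge normals belong to $U$, and let $h=(h_T(u_i))_i$ be its \emph{support vector}. For $b=h$ the points $z_i$ run through the vertices of $T$, with repetitions. Hence $(Lh)_i$ is the length of the face of $T$ in direction $u_i$, and $\langle h,Lh\rangle=2\vol T$.
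\end{enumerate}

\subsection{Non-uniqueness for polygons}

\begin{lemma}\label{lem:pair}
If $m\ge4$, then there are $\rho,p\in\R^m_{>0}$ and $q\ne0$ with $Lp=\rho\,p$ and $Lq=-\rho\,q$.
\end{lemma}

\begin{proof}
If $U$ consists of two antipodal pairs, take $p=(1,1,1,1)$, $q=(1,-1,1,-1)$ and $\rho_i=2\csc\theta_1$.

Otherwise some three normals positively span $\R^2$. Indeed, a minimal positively spanning subset is either a triple or of the form $\{\pm u,\pm u'\}$. In the second case $U$ contains a further vector, and this forms such a triple with one of $\pm u$ and one of $\pm u'$. So there is a triangle $T$ with normals $u_i$, $i\in I$, where $|I|=3$.

For $w\in\R^m_{\ge0}$ put $W=\diag(w)$. Let $\lambda_1(w)\ge\dots\ge\lambda_m(w)$ be the eigenvalues of $WLW$. We show that the continuous function
\[
\varphi=\lambda_1+\lambda_4
\]
takes both signs.

\emph{The origin inside $T$.} Translate $T$ so that $0\in\inter T$. Its support vector $h$ is positive, and $(Lh)_i=0$ for $i\notin I$ by (L2). Expanding both sides shows that, for all $x\in\R^m$,
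\[
\langle hx,L(hx)\rangle=\sum_i h_i(Lh)_i\,x_i^2-\sum_i\frac{h_ih_{i+1}}{\sin\theta_i}\,(x_i-x_{i+1})^2 .
\]
If $x\ne0$ vanishes on $I$, then the first sum is zero and the second is positive. So $L$ is negative definite on the vectors that vanish on $I$. Let $w$ be $0$ on $I$ and $1$ elsewhere. Then $\lambda_1=\lambda_2=\lambda_3=0>\lambda_4$, and $\varphi(w)<0$.

\emph{The origin at a vertex of $T$.} Choose $k\notin I$. The vector $u_k$ lies in the normal cone of a vertex of $T$, and this cone is spanned by some $u_i,u_j$ with $i,j\in I$. Translate this vertex to the origin. The new support vector $h'$ vanishes on $\{i,j,k\}$. Let $w$ be $0$ on $\{i,j,k\}$ and $1$ elsewhere. Then
\[
\langle h',WLWh'\rangle=\langle h',Lh'\rangle=2\vol T>0 ,
\]
so $\lambda_1>0$. Moreover, $0$ is an eigenvalue of multiplicity at least three, so $\lambda_4\ge0$. Hence $\varphi(w)>0$.

By continuity $\varphi$ takes both signs on the convex set $\R^m_{>0}$, so it vanishes at some $w>0$. For this $w$, both $\lambda=\lambda_1(w)$ and $-\lambda$ are eigenvalues of $WLW$. We have $\lambda>0$, because $W$ is invertible and $\langle h',Lh'\rangle>0$.

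The off-diagonal entries of $WLW$ are nonnegative, and those in positions $(i,i\pm1)$ are positive. Adding a large multiple of the identity therefore gives a nonnegative irreducible matrix. By the Perron--Frobenius theorem, $\lambda$ has an eigenvector $\xi>0$. Let $\eta$ be an eigenvector for $-\lambda$. Then $p=W\xi$, $q=W\eta$ and $\rho_i=\lambda/w_i^2$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho,p,q$ from Lemma~\ref{lem:pair}, and choose $t>0$ so small that $b^\pm=p\pm tq$ are both positive. Then $b^+\ne b^-$ and $Lb^\pm=\rho\,b^\mp>0$. By (L1),
\[
f(b^+)=\tfrac12\rho\,b^+b^-=f(b^-)\in\R^m_{>0}. \qedhere
\]
\end{proof}

\subsection{Non-uniqueness for smooth bodies}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The role of $L$ is now played by $h\mapsto h''+h$. For $0\le\sigma<1$ put $p=1+\sigma\cos\theta$ and $\rho=1/p$, so that $p''+p=\rho p$. Let $q_\sigma$ solve
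\[
q''+q=-\rho\,q,\qquad q(0)=0,\quad q'(0)=1 .
\]
The function $q_0=\sin(\sqrt2\,\theta)/\sqrt2$ has exactly one zero in $(0,\pi)$. For $\sigma=1$ the equation still makes sense on $[0,\pi)$, where $\rho\ge2/(\pi-\theta)^2$. The equation $y''+2y/r^2=0$ has the solution $\sqrt r\,\sin(\frac{\sqrt7}2\log r)$. By Sturm's comparison theorem, $q_1$ therefore has infinitely many zeros in $(0,\pi)$.

All zeros are simple, so $q_\sigma$ has at least two zeros in $(0,\pi)$ when $\sigma$ is close to $1$. For the same reason, the number of these zeros is locally constant in $\sigma\in[0,1)$ as long as $q_\sigma(\pi)\ne0$. Hence $q_\sigma(\pi)=0$ for some $\sigma\in(0,1)$.

Since $\rho$ is even about $0$ and about $\pi$, this $q=q_\sigma$ is odd about both points, and hence $2\pi$-periodic. For small $t>0$ the analytic functions $h_\pm=p\pm tq$ are positive and satisfy $h_\pm''+h_\pm=\rho\,h_\mp>0$. They are thus the support functions of two different bodies of the required kind. Both cone-volume measures equal $\frac12\rho\,h_+h_-\,d\theta$.
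\end{proof}

\section{Outer unit normals in $\R^n$}\label{sec:general}

\subsection{Generic finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For a chamber $A$ of Lemma~\ref{lem:chambers}, let $f^A$ be the polynomial map that agrees with $f$ on $A$. By continuity they agree on $\overline A\cap\R^m_{>0}$, and these sets cover $\R^m_{>0}$.

A point that is not regular is either a boundary point of some $A$ or a critical point of some $f^A$ in $A$. The set $f^A(\partial A)$ is null because $\partial A$ is null. The critical values of $f^A$ form a null set by Sard's theorem. So $B(U)$ is null.

Let $\gamma\notin B(U)$. Every $b\in S(U,\gamma)\cap\overline A$ is regular, so $f^A(b)=\gamma$ and $Df^A(b)=Df(b)$ is invertible. By B\'ezout's theorem there are at most $n^m$ such points. Finally, $N$ hyperplanes cut $\R^m$ into at most $\sum_{i=0}^m\binom Ni\le(N+1)^m$ regions, and $N+1\le m^{n+1}$.
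\end{proof}

\subsection{Parity}

General position is used only in the first lemma, a quantitative form of \cite[Theorem~4.3]{Zhu}.

\begin{lemma}\label{lem:round}
If $U$ is in general position, then there is a $\kappa$ such that $\diam P(b)\le\kappa r$ for all $b>0$, where $r$ is the inradius of $P(b)$.
\end{lemma}

\begin{proof}
Let $x$ be the centre of a largest ball in $P(b)$. The normals of the facets touching this ball have $0$ in their convex hull, since otherwise the ball could be moved and enlarged. So $\sum_{i\in I}\alpha_iu_i=0$, with all $\alpha_i>0$, for a nonempty set $I$ of touching facets. General position forces $|I|>n$, so these $u_i$ positively span $\R^n$. Thus $Q_I=\{z:\langle u_i,z\rangle\le1,\ i\in I\}$ is bounded, and $P(b)\subset x+rQ_I$. There are only finitely many sets $I$.
\end{proof}

The second lemma is a weak form of Alexandrov's theorem on the signature of the volume polynomial.

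\begin{lemma}\label{lem:signature}
There is a point $c$ in a chamber such that $a(c)>0$ and $H=Da(c)$ has the following properties. It vanishes on $E^\perp$, it maps $E$ to $E$, and $\sgn\det(H|_E)=(-1)^{m-n-1}$.
\end{lemma}

\begin{proof}
The polytope $P(1,\dots,1)$ is circumscribed about the unit ball and has all $m$ facets. So $a(c_0)>0$ for a nearby point $c_0$ of some chamber. Near $0$, the polynomial map $E\to E$, $z\mapsto a(c_0+z)$, is injective by (V3). By the constant rank theorem its derivative is invertible at some small $z$. Put $c=c_0+z$.

By (V1), $H$ is the Hessian of $v$ at $c$ and has its image in $E$. Being symmetric, it vanishes on $E^\perp$. By (V2) it is negative semidefinite on the hyperplane $a(c)^\perp$, while $\langle c,Hc\rangle=n(n-1)v(c)>0$ by homogeneity. So the invertible map $H|_E$ has one positive and $m-n-1$ negative eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
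Take $c$ and $H$ from Lemma~\ref{lem:signature}, and put $\omega=a(c)\in E$. Let $\Pi$ be the orthogonal projection onto $E$. For $b>0$ and $0\le s\le1$ define
\[
y(b)=\frac{n\gamma}{b},\qquad G_s(b)=a(b)-y(b)+s\bigl(\Pi y(b)-\omega\bigr).
\]
Taking components in $E^\perp$ and $E$, we see that $G_s(b)=0$ if and only if
\begin{equation}\label{eq:zeros}
y(b)\in E\qquad\text{and}\qquad a(b)=(1-s)\,y(b)+s\,\omega .
\end{equation}

\emph{The zeros stay in a compact set.} Let $b$ satisfy \eqref{eq:zeros}. Then $a(b)>0$, so all $m$ facets are present. Let $x$ and $r$ be the centre and radius of a largest ball in $P(b)$, and put $d=b-U^\top x$. By Lemma~\ref{lem:round},
\[
r\le d_i\le\kappa r,\qquad b_i\le\kappa r .
\]
Since $a(b),y(b)\in E$, we have $\langle a(b),d\rangle=nv(b)$ and $\langle y(b),d\rangle=n\|\gamma\|_1$. Pairing \eqref{eq:zeros} with $d$ gives
\[
nv(b)=(1-s)\,n\|\gamma\|_1+s\langle\omega,d\rangle .
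\]
Up to positive constants independent of $s$ and $b$, the left side is comparable to $r^n$, and the right side lies between $\min(1,r)$ and $\max(1,r)$. As $n\ge2$, this confines $r$ to a fixed compact subinterval of $(0,\infty)$. Also $y_i(b)\,r\le\langle y(b),d\rangle=n\|\gamma\|_1$, and therefore
\[
\gamma_i\,r/\|\gamma\|_1\le b_i\le\kappa r .
\]
So all zeros of all $G_s$ lie in one open box $\Omega$ with $\overline\Omega\subset\R^m_{>0}$.

\emph{The end $s=0$.} We have $G_0(b)=\frac nb\,(f(b)-\gamma)$. Its zeros are the points of $S(U,\gamma)$, which are all regular, and at each of them $DG_0=\diag(n/b_i)\,Df$. So the signed count of zeros of $G_0$ is the sum in the theorem.

\emph{The end $s=1$.} By (V3), $a(b)=\omega$ means that $b=c-U^\top x$ with $x\in\inter P(c)$. The condition $y(b)\in E$ then says that $x$ is a critical point of
\[
x\longmapsto\sum_i\gamma_i\log\bigl(c_i-\langle u_i,x\rangle\bigr).
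\]
This function is strictly concave and tends to $-\infty$ at the boundary of $P(c)$. So $G_1$ has exactly one zero $b$. By translation invariance, $a$ is smooth near $b$ and $Da(b)=H$. Hence
\[
DG_1(b)=H+(\mathrm{Id}-\Pi)\,Y,\qquad Y=\diag(n\gamma_i/b_i^2).
\]
With respect to $\R^m=E\oplus E^\perp$ this matrix is block triangular. Its diagonal blocks are $H|_E$ and the compression of $Y$ to $E^\perp$, which is positive definite. So $\sgn\det DG_1(b)=(-1)^{m-n-1}$.

Homotopy invariance of the Brouwer degree on $\Omega$ now gives the formula. A sum of terms $\pm1$ that equals $\pm1$ has an odd number of terms.
\end{proof}

\end{document}
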